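\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{stmaryrd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{remark}
\newtheorem{remar}[prop]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\KS}{KS}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\adz}{\ad^0}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\univ}{\mathrm{univ}}
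\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\Rbar}{\overline{R}}
\newcommand{\Rsq}{R^{\square}_{\rhobar}}
\newcommand{\Rchi}{R^{\square,\chi}_{\rhobar}}
\newcommand{\Rpsi}{R^{\square,\psi}_{\rhobar}}
\newcommand{\br}[1]{\llbracket #1\rrbracket}

\title{On local Galois deformation rings via derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of B\"ockle, Iyengar and Pa\v{s}k\=unas that the framed deformation ring of a mod $p$ Galois representation of a $p$-adic field is a flat complete intersection of the expected dimension. The proof differentiates the universal representation at a generic point of the special fibre and counts the resulting cocycles. Its arithmetic input is local class field theory together with Tate's theorems for finite modules. The same count yields the irreducible components and their normality.
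\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$ and an extension $F/\Qp$ of finite degree $n$, with absolute Galois group $G_F$. The coefficients will be the ring of integers $\OO$ of a finite extension $L/\Qp$; we choose a uniformizer $\varpi$ and put $k=\OO/\varpi$. Given a continuous representation $\rhobar:G_F\to\GL_d(k)$, we write $\Rsq$ for its framed deformation ring. This is the complete local Noetherian $\OO$-algebra which carries the universal continuous lift $\rho^{\square}:G_F\to\GL_d(\Rsq)$ of $\rhobar$.

Our main purpose is to give a simple proof of the following theorem of B\"ockle, Iyengar and Pa\v{s}k\=unas \cite[Theorem 1.1]{BIP}, which answered a question going back to Mazur \cite{Mazur}. There is no restriction on $p$, $F$, $d$ or $\rhobar$.

\begin{thm}[Corollary \ref{ci}]\label{intro1}
$\Rsq$ is an $\OO$-flat local complete intersection, and its relative dimension over $\OO$ is $(n+1)d^2$. Consequently $\rhobar$ lifts to characteristic zero.
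\end{thm}

The method also gives the second main theorem of that paper, \cite[Theorem 1.2]{BIP}, on a question raised in \cite{BJ15}. Let $\mu$ be the group of $p$-power roots of unity in $F$, and let $R_{\det\rhobar}$ be the universal deformation ring of $\det\rhobar$. It is an $\OO[\mu]$-algebra by class field theory, and taking determinants defines a map $R_{\det\rhobar}\to\Rsq$. For a character $\chi:\mu\to\OO^\times$ put $\Rchi=\Rsq\otimes_{\OO[\mu],\chi}\OO$.

\begin{thm}[Theorem \ref{relative}, Corollary \ref{components}]\label{intro2}
$\Rsq$ is flat over $R_{\det\rhobar}$. If $L$ contains a primitive $|\mu|$-th root of unity, then:
\begin{enumerate}
\item for every $\chi$, both $\Rchi$ and $\Rchi/\varpi$ are normal domains and complete intersections;
\item the $\Spec\Rchi$ are the distinct irreducible components of $\Spec\Rsq$;
\item the $\Spec\Rchi[1/p]$ are the connected components of $\Spec\Rsq[1/p]$, and the determinant matches them bijectively with those of $\Spec R_{\det\rhobar}[1/p]$;
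\item $\Rsq$ is reduced and $\Rsq[1/p]$ is normal.
\end{enumerate}
\end{thm}

We obtain the version with fixed determinant, \cite[Theorem 1.5]{BIP}, at the same time (Corollary \ref{fixed}). We also find that $\Rchi$ and $\Rchi/\varpi$ are regular in codimension $2n-1$, and so are factorial whenever $F\ne\Qp$. For $d\neq2$ this refinement is known, see the discussion after \cite[Corollary 1.4]{PQ}; here it comes out for all $d$ and $\rhobar$. We do not revisit the results of \cite{BIP} on pseudo-characters or on the density of crystalline points.

We know of two earlier proofs of Theorem \ref{intro1} in this generality. The one in \cite{BIP} starts from the computation by B\"ockle and Juschka \cite{BJ} of the dimension of pseudo-deformation rings. It introduces a scheme of generic matrices over such a ring, bounds the fibres by geometric invariant theory, and returns to $\Rsq$ through deformation theory over local fields of characteristic $p$. Pa\v{s}k\=unas and Quast \cite{PQ} treat all generalised reductive groups, and reprove the theorem of \cite{BJ} along the way. Their overall strategy is similar, and uses Lafforgue's pseudocharacters. The existence of lifts was proved earlier by Emerton and Gee \cite{EG}, using their stack.

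The proof below uses no pseudo-characters, invariant theory or auxiliary moduli spaces, and no result of the papers just cited. It does borrow ideas from them, which we point out as we describe it.

\subsection{Complete intersection}
By Mazur's obstruction theory, it is enough to prove that $\dim A\le(n+1)d^2$ for every integral quotient $A$ of $\Rsq/\varpi$. Let $K$ be a finite extension of the fraction field of $A$. Since $K$ has characteristic $p$, all its derivations are continuous, and they form a $K$-vector space of dimension $\dim A$. If $\rho:G_F\to\GL_d(K)$ is a representation, then a derivation $D$ gives a cocycle
\[ c_D(g)=D(\rho(g))\,\rho(g)^{-1}. \]
The problem is thus to bound the dimension of a vector space of cocycles.

There are two steps. First, if $\rho$ is absolutely irreducible, then the classes of the $c_D$ span a space of dimension at most $1+nd^2$. Indeed, either $\adz\rho$ is unobstructed and this is the Euler characteristic formula, or $\rho$ is induced and we use induction on $d$. Second, a general $\rho$ can be put in block triangular form, and then the $c_D$ are block triangular too. Each block above the diagonal contributes at most one unexpected dimension, while the vanishing block opposite to it saves at least $n$.

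The alternative ``unobstructed or induced'', and the induction in which $F$ varies, come from \cite[Section 5]{BJ}, which was inspired by \cite{Che}. The second step has the same numerology as \cite[Sections 3.2 and 3.4]{BIP}; an older count of this kind, for surface groups, is in \cite[Section 11]{Simpson}. Differentiating a family of representations to get cocycles is classical \cite{Weil}. Our contribution is to carry out the whole count on the derivations of one field. This is what makes it unnecessary to construct spaces of irreducible representations or of extensions, and to relate their dimensions.

\subsection{Irreducible components}
Keeping track of the slack in the count shows that the primes of $\Rsq/\varpi$ at which $\adz$ is obstructed have codimension at least $2n$. We then twist by characters, as in \cite[Section 5]{BIP}, to transfer both estimates to the closed fibre of $R_{\det\rhobar}\to\Rsq$. Flatness and all the normality statements follow from this one fibre, by means of the Jacobian criterion. The generic fibre needs no separate study.

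\subsection{Overview by section}
Section \ref{sec_der} collects three lemmas on cocycles and derivations. Theorem \ref{intro1} is proved in Section \ref{sec_ci}, and Theorem \ref{intro2} in Section \ref{sec_comp}.

\subsection{Notation}
Let $\omega:G_F\to\Fp^\times$ be the mod $p$ cyclotomic character, and put $M(i)=M\otimes\omega^i$. We write $M_{G_F}$ for coinvariants, $\ad V$ for $\End(V)$ with the conjugation action, and $\adz V$ for its trace zero part.

We use two facts about $G_F$. First, local class field theory gives
\begin{equation}\label{cft}
G_F^{\ab}\cong(\text{roots of unity in }F)\times\widehat{\mathbb Z}\times\Zp^{n}.
\end{equation}
Second, let $T$ be a finite $\Fp$-vector space with a continuous action of $G_F$. Tate's duality and Euler characteristic formula \cite[(7.2.6), (7.3.1)]{NSW} say that $H^2(G_F,T)\cong T(-1)_{G_F}$ and $|H^1|=|H^0|\,|H^2|\,|T|^n$. Since $|Z^1|=|H^1|\,|T|/|H^0|$, we get
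\begin{equation}\label{tate}
|Z^1(G_F,T)|=|T|^{n+1}\,|H^2(G_F,T)|=|T|^{n+1}\,|T(-1)_{G_F}|.
\end{equation}

We abbreviate $\Rsq$ to $R$. The entries of the matrices $\rho^\square(g)$ generate a dense $\OO$-subalgebra of $R$, because a tangent vector $R\to k[\varepsilon]$ is determined by the lift that it defines. For a prime $\pp$ of $R$ containing $\varpi$, let $\rho_\pp$ be the reduction of $\rho^\square$ modulo $\pp$, and let $V_\pp$ be the resulting representation over the fraction field of $R/\pp$.

\section{Cocycles and derivations}\label{sec_der}

Let $(A,\mm)$ be a complete local Noetherian $k$-algebra with residue field $k$, and assume that $A$ is a domain. Let $K_0$ be its fraction field, and let $K$ be a finite extension of $K_0$.

We call a map from $G_F$ to a finite dimensional $K$-vector space \emph{continuous} if it takes values in a finitely generated $A$-submodule and is continuous for the $\mm$-adic topology on it. By the Artin--Rees lemma the choice of submodule does not matter. The continuous functions $G_F\to K$ form a $K$-algebra. A \emph{representation} over $K$ is a finite dimensional $K$-vector space $M$ with a linear action of $G_F$ whose matrix coefficients are continuous. This notion is stable under subquotients, duals, tensor products and restriction to open subgroups.

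We define $Z^1(M)$, $B^1(M)$ and $H^1(M)$ using continuous cocycles; their formation commutes with finite extensions of $K$. We have no need for $H^2$, and simply put
\[ h^2(M):=\dim_K M(-1)_{G_F}=\dim_K\Hom_{G_F}(M,K(1)). \]
This number is subadditive in short exact sequences, and is unchanged by any extension of the field $K$.

The first lemma is a weak form of results in \cite{Nek}. We deduce it directly from \eqref{tate}.

\begin{lem}\label{euler}
$\dim_K Z^1(M)\le(n+1)\dim_K M+h^2(M)$.
\end{lem}

\begin{proof}
Viewing $M$ over $K_0$ multiplies each term by $[K:K_0]$, so we may take $K=K_0$. The $G_F$-translates of a basis of $M$ span a finitely generated $A$-module $N$, on which $G_F$ acts continuously. Put $C=N(-1)_{G_F}$. The ranks of $N$ and $C$ are $\dim M$ and $h^2(M)$.

Take $z$ linearly independent cocycles, scaled so that they have values in $N$. Evaluation at suitable elements $g_1,\dots,g_w\in G_F$ is injective on their span, and so gives an embedding $A^z\hookrightarrow N^w$. By Artin--Rees there is a $j_0$ such that, for all $j\geq j_0$, the kernel of $A^z\to Z^1(G_F,N/\mm^jN)$ lies in $\mm^{j-j_0}A^z$. Applying \eqref{tate} to $N/\mm^jN$, we get
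\[ z\dim_k A/\mm^{j-j_0}\le(n+1)\dim_k N/\mm^jN+\dim_k C/\mm^jC. \]
Divide by $\dim_kA/\mm^j$ and let $j\to\infty$. The Hilbert--Samuel multiplicity of a finitely generated $A$-module is its rank times the multiplicity of $A$ \cite[Theorem 14.8]{Mat}. Hence $z\le(n+1)\dim M+h^2(M)$.
\end{proof}

Let $\Der(K)$ be the $K$-vector space of all derivations $K\to K$. They are $K^p$-linear. In particular they kill all roots of unity in $K$, and hence kill $k$.

\begin{lem}\label{der}
We have $\dim_K\Der(K)=\dim A$. Moreover, each $D\in\Der(K)$ maps any finitely generated $A$-submodule $N\subset K$ continuously into another such submodule.
\end{lem}

\begin{proof}
By Cohen's structure theorem, $A$ is finite over a subring $k\br{t_1,\dots,t_{\dim A}}$. The fraction field $K_1$ of this subring satisfies $[K_1:K_1^p]=p^{\dim A}$. Frobenius shows that $[K^p:K_1^p]=[K:K_1]$, so $[K:K^p]=p^{\dim A}$ as well. A derivation is determined by its values on a $p$-basis, and these can be chosen freely \cite[\S26]{Mat}. This proves the first assertion.

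Since $A$ is finite over $A^p$ and $D$ is $A^p$-linear, $D(N)$ spans a finitely generated $A$-module $N'$. If $\mathfrak a$ is the $\mm$-primary ideal generated by the $p$-th powers of the elements of $\mm$, then $D(\mathfrak a^jN)\subset\mathfrak a^jN'$ for all $j$.
\end{proof}

Let $V$ be a representation over $K$ and let $D\in\Der(K)$. A \emph{$D$-connection} on $V$ is an additive map $\nabla:V\to V$ with $\nabla(av)=a\nabla(v)+D(a)v$ for $a\in K$ and $v\in V$. Any two differ by an element of $\ad V$, so $g\mapsto\nabla-g\nabla g^{-1}$ is a cocycle with values in $\ad V$. If $V$ is given in a basis by $\rho:G_F\to\GL_d(K)$, and $\nabla$ applies $D$ to each coordinate, then this cocycle is
\begin{equation}\label{cD}
c_D(g)=D(\rho(g))\,\rho(g)^{-1}.
\end{equation}
It is continuous by Lemma \ref{der}. Its class does not depend on $\nabla$, so we obtain a $K$-linear \emph{Kodaira--Spencer map}
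\[ \KS_V:\Der(K)\to H^1(\ad V),\qquad D\mapsto[c_D]. \]
Its kernel consists of those $D$ for which $V$ has a $G_F$-equivariant $D$-connection. We denote its rank by $m(V)$, and think of it as the number of moduli of $V$.

\begin{lem}\label{moduli}
The following hold.
\begin{enumerate}
\item $m(V)$ is unchanged by finite separable extensions of $K$.
\item If $E/F$ is finite and $V=\Ind_{G_E}^{G_F}W$, then $m(V)\le m(W)$.
\item $m(V\oplus V')\le m(V)+m(V')$, and $\ker\KS_{V(1)}=\ker\KS_V$.
\end{enumerate}
\end{lem}

\begin{proof}
If $K'/K$ is finite separable then $\Der(K')=\Der(K)\otimes_KK'$, which gives (1). For (2), let $\nabla$ be a $G_E$-equivariant $D$-connection on $W$. The maps $g\nabla g^{-1}$ on the summands $gW$ form a $G_F$-equivariant $D$-connection on $V$. Thus $\ker\KS_W\subset\ker\KS_V$. Part (3) holds because a direct sum of equivariant $D$-connections is again one, and because connections commute with the scalars $\omega(g)\in\Fp$.
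\end{proof}

\section{\texorpdfstring{$\Rsq$}{The deformation ring} is a complete intersection}\label{sec_ci}

\subsection{Bounding the number of moduli}
Let $A$ and $K$ be as in Section \ref{sec_der}, and let $V$ be a representation over $K$. The trace pairing identifies the dual of $\adz V$ with $(\ad V)/K$, also when $p$ divides $\dim V$. So if $h^2(\adz V)\ne0$, then there is a non-scalar $\phi\in\End_K(V)$ such that
\begin{equation}\label{phi}
g\phi g^{-1}\in\omega(g)^{-1}\phi+K\qquad\text{for all }g\in G_F.
\end{equation}
In particular $g\phi g^{-1}$ and $\phi$ have the same eigenspaces in $V\otimes_K\overline K$. In other words, $G_F$ permutes the eigenspaces of $\phi$.

\begin{prop}\label{irred}
Let $V$ be absolutely irreducible of dimension $d$. Then
\[ m(V)\le1+nd^2. \]
If $h^2(\adz V)\neq0$, then even $m(V)\le1+nd^2/2$.
\end{prop}

\begin{proof}
We use induction on $d$, for all $F$ and $K$ at once.

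Suppose that $h^2(\adz V)=0$, as is the case when $d=1$. Choose a basis, and let $Z\subset Z^1(\ad V)$ be the space spanned by the cocycles \eqref{cD} and the coboundaries. By Schur's lemma $\dim Z=m(V)+d^2-1$. Coboundaries have trace zero, and $\tr c_D=D(\det\rho)/\det\rho$. The latter is a continuous homomorphism $G_F^{\ab}\to K$, and it vanishes on the torsion subgroup because $D$ kills roots of unity. By \eqref{cft}, such homomorphisms form a space of dimension at most $n+1$. The kernel of the trace on $Z$ lies in $Z^1(\adz V)$, so Lemma \ref{euler} gives
\[ m(V)+d^2-1\le(n+1)+(n+1)(d^2-1). \]
That is, $m(V)\le1+nd^2$.

Now suppose that $h^2(\adz V)\ne0$, and take $\phi$ as in \eqref{phi}. Since $V\otimes_K\overline K$ is irreducible, it is the sum of the eigenspaces of $\phi$, and $G_F$ permutes them transitively. There are $t\ge2$ of them, as $\phi$ is not scalar. The minimal polynomial of $\phi$ has distinct roots, so by Lemma \ref{moduli}\,(1) we may assume that the eigenvalues lie in $K$. The stabilizer of an eigenspace $W$ is closed of index $t$, so it is $G_E$ for an extension $E/F$ of degree $t$. Then $V=\Ind_{G_E}^{G_F}W$, and $W$ is absolutely irreducible of dimension $d/t$. Lemma \ref{moduli}\,(2) and the induction hypothesis give
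\[ m(V)\le m(W)\le1+tn(d/t)^2\le1+nd^2/2.\qedhere \]
\end{proof}

\subsection{Bounding the dimension of the special fibre}\label{sec_bound}
Let $\pp$ be a prime of $R$ containing $\varpi$. We apply Section \ref{sec_der} to $A=R/\pp$. The entries of the matrices $\rho_\pp(g)$ generate a dense $k$-subalgebra of $A$, so Lemma \ref{der} shows that
\begin{equation}\label{rigid}
\text{a derivation which kills every }\rho_\pp(g)\text{ vanishes on }K_0.
\end{equation}

Choose $u\in\GL_d(\overline{K}_0)$ such that $\rho:=u^{-1}\rho_\pp u$ is block upper triangular, with irreducible diagonal blocks of sizes $d_1,\dots,d_r$. Put
\[ \nu=\sum_{i<j}d_id_j,\qquad\text{so that}\qquad d^2=\sum_id_i^2+2\nu. \]
We are free to multiply $u$ on the right by an invertible block upper triangular matrix. By Gaussian elimination we may therefore assume that $u$ is a permutation matrix times a block lower triangular matrix with identity blocks on the diagonal. Then at most $\nu$ entries of $u$ differ from $0$ and $1$.

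Let $K$ be the finite extension of $K_0$ generated by the entries of $u$; it need not be separable. The diagonal blocks of $\rho$ are absolutely irreducible representations $V_1,\dots,V_r$ over $K$. Define integers $e$ and $s$ by
\begin{gather*}
e=\#\{(i,j): i<j,\ V_i\cong V_j(1)\},\\
\operatorname{codim}_{\Der(K)}\bigcap_i\ker\KS_{V_i}=\sum_i(1+nd_i^2)-s.
\end{gather*}
Clearly $e\le\nu$, and $s\ge0$ by Proposition \ref{irred}.

\begin{prop}\label{count}
$\dim R/\pp\le(n+1)d^2-(n\nu-e)-s$.
\end{prop}

\begin{proof}
Let $\mathcal D$ be the space of those $D\in\bigcap_i\ker\KS_{V_i}$ with $D(u)=0$. The last equation amounts to at most $\nu$ linear conditions, so Lemma \ref{der} gives
\begin{equation}\label{lower}
\dim\mathcal D\ge\dim A-\nu-\sum_i(1+nd_i^2)+s.
\end{equation}

For $D\in\mathcal D$, form the cocycle $c_D$ of $\rho$ as in \eqref{cD}. If $c_D=0$, then $D$ kills $\rho$ and $u$, and hence kills $\rho_\pp=u\rho u^{-1}$. By \eqref{rigid} it vanishes on $K_0$, and so on $K=K_0(u)$. Thus $D\mapsto c_D$ is injective on $\mathcal D$.

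The matrices $c_D(g)$ are block upper triangular. The $i$-th diagonal block of $c_D$ represents $\KS_{V_i}(D)=0$, so it lies in $B^1(\ad V_i)$, which has dimension $d_i^2-1$. If all the diagonal blocks vanish, then $c_D\in Z^1(\nn)$, where $\nn\subset\ad\rho$ consists of the strictly block upper triangular matrices. The representation $\nn$ has dimension $\nu$, and is a successive extension of the $\Hom_K(V_j,V_i)$ with $i<j$. Hence
\[ h^2(\nn)\le\sum_{i<j}\dim_K\Hom_{G_F}(V_i,V_j(1))=e. \]
Lemma \ref{euler} now gives
\begin{equation}\label{upper}
\dim\mathcal D\le\sum_i(d_i^2-1)+(n+1)\nu+e.
\end{equation}
Comparing \eqref{lower} and \eqref{upper}, we find that
\[ \dim A\le(n+1)\sum_id_i^2+(n+2)\nu+e-s=(n+1)d^2-n\nu+e-s.\qedhere \]
\end{proof}

\begin{thm}\label{main}
$\dim R/\varpi\le(n+1)d^2$.
\end{thm}

\begin{proof}
Apply Proposition \ref{count} to each $\pp$, and use $e\le\nu\le n\nu$ and $s\ge0$.
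\end{proof}

\begin{cor}\label{ci}
$R$ is an $\OO$-flat complete intersection of relative dimension $(n+1)d^2$, and $\rhobar$ lifts to the ring of integers of a finite extension of $L$.
\end{cor}

\begin{proof}
Mazur's obstruction theory \cite[Section 1.6]{Mazur} gives
\[ R\cong\OO\br{x_1,\dots,x_\alpha}/(f_1,\dots,f_\beta), \]
with $\alpha=\dim_kZ^1(G_F,\ad\rhobar)$ and $\beta=\dim_kH^2(G_F,\ad\rhobar)$. (The argument is recalled in the proof of Lemma \ref{present}.) By \eqref{tate} we have $\alpha-\beta=(n+1)d^2$. So Theorem \ref{main} says that the $\beta+1$ elements $f_1,\dots,f_\beta,\varpi$ generate an ideal of height at least $\beta+1$ in a regular local ring. They therefore form a regular sequence, which proves the first assertion.

Extend $\varpi$ to a system of parameters of the Cohen--Macaulay ring $R$. The quotient of $R$ by the other parameters is non-zero, finite and flat over $\OO$. It thus maps to the ring of integers of a finite extension of $L$, and this gives the lift.
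\end{proof}

\section{Irreducible components}\label{sec_comp}

Put $\Lambda=R_{\det\rhobar}$, and let $\psi^{\univ}:G_F\to\Lambda^\times$ be the universal character. The ring $\Lambda$ is the completed group algebra over $\OO$ of the maximal pro-$p$ quotient of $G_F^{\ab}$. By \eqref{cft},
\begin{equation}\label{Lambda}
\Lambda\cong\OO[\mu]\br{y_0,\dots,y_n}.
\end{equation}
We will study $\Lambda\to R$ through its closed fibre $\Rbar=R/\mm_\Lambda R$, over which $\det\rho^\square=\det\rhobar$. The expected dimension of $\Rbar$ is
\[ \delta:=(n+1)(d^2-1). \]

\subsection{Bounding the obstructed locus}

\begin{prop}\label{obstructed}
Let $\pp$ be a prime of $R$ containing $\varpi$, with $h^2(\adz V_\pp)\ne0$. Then $\dim R/\pp\le(n+1)d^2-2n$.
\end{prop}

\begin{proof}
We keep the notation of Subsection \ref{sec_bound}. By Proposition \ref{count}, we are done if $(n\nu-e)+s\ge2n$.

\textbf{Case 1: $r=1$.} Here $d\ge2$ and $\nu=e=0$. Proposition \ref{irred} gives $s\ge nd^2/2\ge2n$.

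\textbf{Case 2: $V_i\cong V_j(1)$ for some $i\ne j$.} Then $\ker\KS_{V_i}=\ker\KS_{V_j}$ by Lemma \ref{moduli}\,(3), so the index $i$ can be omitted from the intersection defining $s$. Hence $s\ge1+nd_i^2\ge n+1$. Moreover $n\nu-e\ge(n-1)\nu\ge n-1$.

\textbf{Case 3: there is no such pair, and $\nu\ge2$.} Then $n\nu-e=n\nu\ge2n$.

\textbf{Case 4: there is no such pair, and $\nu=1$.} Here $d=r=2$, and we argue directly (compare \cite[Lemmas 4.11 and 4.12]{BIP}). Put $V=V_\pp$ and take $\phi\in\End_{K_0}(V)$ as in \eqref{phi}.

Suppose that $\phi$ has a single eigenvalue $\lambda\in\overline K_0$. Then $\phi_0=\phi-\lambda$ is nilpotent and non-zero. Comparing eigenvalues in \eqref{phi} gives $g\phi_0g^{-1}=\omega(g)^{-1}\phi_0$. So over $\overline K_0$ the map $\phi_0$ induces an isomorphism $V/\ker\phi_0\cong(\ker\phi_0)(1)$, which we have excluded.

Thus $\phi$ has two eigenlines. They are defined over a separable extension of $K_0$, and $G_F$ permutes them. Over that extension there are two possibilities, to which we apply Lemma \ref{moduli} and Proposition \ref{irred}. If $V$ is a sum of two characters, then $m(V)\le2(n+1)$ and $\dim B^1(\ad V)\le2$. If $V$ is induced from a character of a quadratic extension of $F$, then $m(V)\le2n+1$ and $\dim B^1(\ad V)\le3$. By \eqref{rigid}, the cocycles \eqref{cD} of $\rho_\pp$ define an embedding of $\Der(K_0)$ into $Z^1(\ad V)$. So in both cases
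\[ \dim R/\pp\le m(V)+\dim B^1(\ad V)\le2n+4=(n+1)d^2-2n.\qedhere \]
\end{proof}

\subsection{Fixing the determinant}

\begin{cor}\label{fibre}
Let $\pp\in\Spec\Rbar$. Then $\dim\Rbar/\pp\le\delta$. If $h^2(\adz V_\pp)\neq0$, then $\dim\Rbar/\pp\le\delta-2n$.
\end{cor}

\begin{proof}
Put $A=\Rbar/\pp$ and $B=A\br{y_0,\dots,y_n}$. Choose a surjection $G_F\to\Zp^{n+1}$, and let $\theta:G_F\to B^\times$ be the character that sends the standard basis of $\Zp^{n+1}$ to the elements $1+y_i$. The lift $\rho_\pp\otimes\theta$ defines a local homomorphism $R\to B$. Let $\qq$ be its kernel.

Over $B/\mm_RB$ we have $\rho_\pp\otimes\theta=\rhobar$. Taking determinants gives $(1+y_i)^d=1$, so the $y_i$ are nilpotent in this ring. Modulo the $y_i$ we get $\rho_\pp=\rhobar$, so $B/(\mm_R,y_0,\dots,y_n)=k$. Hence $B/\mm_RB$ is Artinian. As $R$ is complete, $B$ is finite over $R/\qq$ \cite[Theorem 8.4]{Mat}, and so
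\[ \dim R/\qq=\dim B=\dim A+n+1. \]
The representations $\adz V_\qq$ and $\adz V_\pp$ become isomorphic over the fraction field of $B$, so they have the same $h^2$. Now apply Theorem \ref{main} and Proposition \ref{obstructed} to $\qq$.
\end{proof}

The next lemma is Mazur's argument over the base $\Lambda$. Such relative presentations are due to Kisin \cite[Section 4]{Kisin}, and this one appears in \cite[Proposition 4.3]{BIP}. We include the proof.

\begin{lem}\label{present}
There is an isomorphism of $\Lambda$-algebras
\[ R\cong\Lambda\br{x_1,\dots,x_a}/(f_1,\dots,f_b)\qquad\text{with}\quad a-b=\delta. \]
\end{lem}

\begin{proof}
Put $a=\dim_kZ^1(G_F,\adz\rhobar)$ and $b=\dim_kH^2(G_F,\adz\rhobar)$. Then $a-b=\delta$ by \eqref{tate}. As a $\Lambda$-algebra, $R$ classifies the lifts of $\rhobar$ with determinant $\psi^{\univ}$, so its relative tangent space is $Z^1(G_F,\adz\rhobar)$. Choose a surjection $S=\Lambda\br{x_1,\dots,x_a}\to R$ which is bijective on relative tangent spaces. Let $I$ be its kernel, and put $\overline I=I/\mm_SI$. By Nakayama's lemma it suffices to show that $\dim_k\overline I\le b$.

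Lift $\rho^\square$ to a continuous map of sets $\tilde\rho:G_F\to\GL_d(S/\mm_SI)$. After rescaling the first column we have $\det\tilde\rho=\psi^{\univ}$. Then $\tilde\rho(g)\tilde\rho(h)\tilde\rho(gh)^{-1}-1$ is a $2$-cocycle with values in $\adz\rhobar\otimes_k\overline I$. Its class defines a linear map
\[ \Hom_k(\overline I,k)\to H^2(G_F,\adz\rhobar), \]
and we claim that this map is injective. Otherwise let $I'\subsetneq I$ be the preimage of the kernel of a non-zero functional which maps to zero. Modulo $I'$ the cocycle is a coboundary, so $\rho^\square$ lifts to a representation over $S/I'$ with determinant $\psi^{\univ}$. Hence $S/I'\to R$ has a section which is a map of $\Lambda$-algebras. This section is bijective on relative cotangent spaces, and so it is surjective. Thus $I'=I$, a contradiction.
\end{proof}

Fix such a presentation. Let $J\subset R$ be the ideal generated by the $b\times b$ minors of the Jacobian matrix $(\partial f_i/\partial x_j)$; if $b=0$ then $J=R$.

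\begin{lem}\label{jacobian}
If $\pp\in\Spec\Rbar$ contains $J\Rbar$, then $\dim\Rbar/\pp\le\delta-2n$.
\end{lem}

\begin{proof}
Let $K_0$ be the fraction field of $\Rbar/\pp$. Let $v\in K_0^a$ lie in the kernel of the Jacobian matrix modulo $\pp$. Then $\partial_v=\sum_jv_j\,\partial/\partial x_j$ defines a continuous derivation $\Rbar\to K_0$, and
\[ g\mapsto\partial_v(\rho^\square(g))\,\rho_\pp(g)^{-1} \]
is a continuous cocycle. It has trace zero, because $\det\rho^\square$ takes values in $k$ over $\Rbar$. If the cocycle is zero, then $\partial_v$ vanishes on a dense subalgebra of $\Rbar$, and so $v_j=\partial_v(x_j)=0$ for all $j$. Thus the kernel of the Jacobian matrix embeds into $Z^1(\adz V_\pp)$.

Since $\pp$ contains $J\Rbar$, this kernel has dimension greater than $a-b=\delta$. Lemma \ref{euler} forces $h^2(\adz V_\pp)\ne0$, and we conclude by Corollary \ref{fibre}.
\end{proof}

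\subsection{Normality}

\begin{thm}\label{relative}
$R$ is flat over $\Lambda$. Let $\Lambda'$ be a quotient of $\Lambda$ which is a regular local ring, and put $R'=R\otimes_\Lambda\Lambda'$. Then $R'$ is a complete intersection of dimension $\dim\Lambda'+\delta$, and is regular in codimension $2n-1$. In particular $R'$ is a normal domain, and it is factorial if $n\ge2$.
\end{thm}

\begin{proof}
By Corollary \ref{fibre} we have $\dim\Rbar\le a-b$, so $f_1,\dots,f_b$ is a regular sequence in $k\br{x_1,\dots,x_a}$. In a flat local extension of Noetherian local rings, a sequence which is regular on the closed fibre is itself regular, and the quotient by it is flat over the base \cite[Corollary to Theorem 22.5]{Mat}. Hence $R$ is flat over $\Lambda$, and the $f_i$ form a regular sequence in the regular ring $S'=\Lambda'\br{x_1,\dots,x_a}$. So $R'$ is a complete intersection of the stated dimension.

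Lemma \ref{jacobian} and the inequality for the dimension of a fibre \cite[Theorem 15.1]{Mat} show that every prime $\qq$ of $R'$ containing $JR'$ satisfies
\[ \dim R'/\qq\le\dim\Lambda'+\delta-2n=\dim R'-2n. \]
Since $R'$ is local and Cohen--Macaulay, such a prime has height at least $2n$.

Now let $\qq$ be a prime of $R'$ which does not contain $JR'$, and let $\mathfrak Q$ be its preimage in $S'$. The operators $\partial/\partial x_j$ induce linear forms on the cotangent space of $S'_{\mathfrak Q}$, and the matrix of their values on $f_1,\dots,f_b$ has rank $b$. So the $f_i$ are part of a regular system of parameters of $S'_{\mathfrak Q}$, and $R'_\qq$ is regular.

Thus $R'$ is regular in codimension $2n-1\ge1$. It is normal by Serre's criterion, and is a domain because it is local. Finally, a theorem of Grothendieck says that a local complete intersection which is regular in codimension $3$ is factorial \cite{CL}.
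\end{proof}

\begin{cor}\label{components}
If $L$ contains a primitive $|\mu|$-th root of unity, then assertions (1)--(4) of Theorem \ref{intro2} hold.
\end{cor}

\begin{proof}
By \eqref{Lambda}, the rings $\Lambda^\chi=\Lambda\otimes_{\OO[\mu],\chi}\OO\cong\OO\br{y_0,\dots,y_n}$ and $\Lambda^\chi/\varpi$ are regular. Theorem \ref{relative} gives (1), and shows that $\Rchi$ is flat over $\Lambda^\chi$ and hence over $\OO$. The decomposition $L[\mu]=\prod_\chi L$ induces compatible decompositions
\[ \Lambda[1/p]=\prod_\chi\Lambda^\chi[1/p],\qquad R[1/p]=\prod_\chi\Rchi[1/p], \]
in which every factor is a non-zero normal domain. This proves (3) and the normality of $R[1/p]$. Since $R$ is $\OO$-flat, it embeds into $R[1/p]$. So $R$ is reduced, and its minimal primes are the kernels of the maps $R\to\Rchi[1/p]$. As $\Rchi$ is $\OO$-flat, these are the kernels of the surjections $R\to\Rchi$, which proves (2).
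\end{proof}

\begin{cor}\label{fixed}
Let $\psi:G_F\to\OO^\times$ be a continuous lift of $\det\rhobar$, and let $\Rpsi$ be the quotient of $R$ classifying the lifts with determinant $\psi$. Then $\Rpsi$ is $\OO$-flat. The rings $\Rpsi$ and $\Rpsi/\varpi$ are normal domains and complete intersections, of dimensions $\delta+1$ and $\delta$ respectively.
\end{cor}

\begin{proof}
Apply Theorem \ref{relative} to the quotient $\Lambda\to\OO$ defined by $\psi$, and to $\Lambda\to k$.
\end{proof}

\begin{remar}
The condition $n\geq2$ for factoriality cannot be dropped: examples with $F=\Qp$ and $d=2$ are given in \cite[Remark 4.24 and Corollary 4.25]{BIP}.
\end{remar}

\end{document}
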